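\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\bsi}{{\bm\sigma}}
\newcommand{\bemp}{{\bm\varnothing}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\res}{res}
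\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Runner removal in arbitrary characteristic]{Runner removal theorems for
Ariki-Koike algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that adding an empty runner to the abacus preserves the graded
decomposition numbers of Ariki-Koike algebras, and of their quasi-hereditary
covers, over every field. No regularity is assumed, the runners in different
components are chosen independently, and our bound on the lengths of the
components is sharp. The result is a case of a theorem on the insertion of an
arbitrary runner, which extends Fayers' general runner removal theorem to all
levels and all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

The Ariki-Koike algebras \cite{AK94} deform the group algebras of the complex
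reflection groups $G(r,1,n)$. Their Specht modules are labelled by the
$r$-multipartitions of $n$, and finding the composition factors of these modules
is a central open problem. The graded multiplicities form part of the
decomposition matrix of a quasi-hereditary cover, the graded cyclotomic $q$-Schur
algebra, whose rows and columns are both indexed by all multipartitions. We write
$d^{\bm s,\F}_{\bla\bmu}(v)$ for its entries, where $\F$ is the ground field, $e$
is the quantum characteristic and $\bm s\in(\Z/e\Z)^r$ records the parameters. In
characteristic zero they are the coefficients $d^{\bm s}_{\bla\bmu}(v)$ of the
canonical basis of a Fock space \cite{Ari96,BK09b,SW11,Web17}.

Runner removal theorems compare these numbers for $e$ and for $e+1$. For $r=1$,
James and Mathas \cite{JM02} treated the addition of an empty runner to the
abacus, and Fayers \cite{Fay07} that of a full runner. Fayers \cite{Fay09} then
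found a common generalisation, and Chuang and Miyachi \cite{CM10} explained some
of these equalities by Morita equivalences. For $r>1$, Dell'Arciprete
\cite{Del24} considered full runners, and Dell'Arciprete and Putignano
\cite{DP25} empty ones. In \cite{DP25} the new runners are specified by a tuple
$\bm k\in\Z^r$, the characteristic is zero, $\bmu$ is $e$-multiregular, and
\begin{equation}\label{old}
k^{(1)}\leq-l(\mu^{(1)}),\qquad k^{(j)}\leq k^{(j-1)}-l(\mu^{(j)})-e\quad(1<j\leq r).
\end{equation}
More recently, Qin \cite{Qin26} related the addition of runners to the
subdivision of KLR algebras due to Maksimau \cite{Mak18} and to Mathas and
Tubbenhauer \cite{MT24}. He compares Specht modules in any characteristic, but
leaves open the exactness needed to compare their composition factors.

Our first result is the following. The notation $\bla^{+\bm k}$, $\bm s^+$ is that
of \cite{DP25} and is recalled in Section~\ref{sec:def+}.

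\begin{thm}\label{main}
Let $\F$ be any field and $e\geq2$. Let $\bm k\in\Z^r$ be such that $k^{(j)}+s_j$
is independent of $j$ modulo $e$. Let $\bla$ and $\bmu$ be any
$r$-multipartitions of $n$ satisfying
\begin{equation}\label{bound}
l(\la^{(j)})\leq e-k^{(j)}\quad\text{and}\quad l(\mu^{(j)})\leq e-k^{(j)}
\qquad(1\leq j\leq r).
\end{equation}
Then
\[
d^{\bm s,\F}_{\bla\bmu}(v)=d^{\bm s^+,\F}_{\bla^{+\bm k}\bmu^{+\bm k}}(v).
\]
The same holds if \eqref{bound} is replaced by
$\la^{(j)}_1,\mu^{(j)}_1\leq k^{(j)}$ for all $j$.
\end{thm}

Thus the restriction on the characteristic, the regularity of $\bmu$ and the gaps
between the $k^{(j)}$ in \eqref{old} can all be removed. The bound $e-k^{(j)}$
cannot be increased, for any $e$ (Example~\ref{ex:sharp}). The June 2025 preprint
\cite[Theorem~1.1]{DP25} puts no condition on $\bla$, but one is needed: that
statement fails for $e=2$, $k=-1$, $\mu=(4)$ and $\la=(1^4)$
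(Example~\ref{ex:DP}). When every $k^{(j)}\leq e-n$, condition \eqref{bound}
holds for all multipartitions of $n$.

We deduce Theorem~\ref{main} from a result in which the inserted runners carry
any configuration of beads and the multicharge $\bm a\in\Z^r$ is arbitrary.
Insert a runner to the left of runner $d$ in each component, obtaining $\bla^+$
and $\bmu^+$. Call a position on the new runners \emph{used} if some node of
$\bla^+$ or $\bmu^+$ corresponds to a bead entering or leaving it. Each $d$-node
of $\bla$ or $\bmu$ has the same component and level as one used position. List
the used positions in order of height (Section~\ref{sec:multi}), and break the
list into maximal \emph{runs} of beads and of spaces.

\begin{thm}\label{general}
Let $\F$ be any field. If $\bla$ and $\bmu$ have the same number of $d$-nodes in
each run, then
\[
d^{\bm a,\F}_{\bla\bmu}(v)=d^{\bm a^+,\F}_{\bla^+\bmu^+}(v).
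\]
\end{thm}

If $r=1$, the characteristic is zero and the new beads are as high as possible,
this is \cite[Theorem~3.4]{Fay09}. Qin \cite{Qin26} points out that the latter
theorem had no analogue for $r>1$, and proposes conjectural ones.
Theorem~\ref{general} is such an analogue; we make no claim that its hypothesis
agrees with those of his conjectures, or that it is necessary for equality. We do
show that imposing Fayers' condition in each component is not enough
(Example~\ref{ex:level2}).

The equalities come from an isomorphism of modules. As consequences we obtain
graded Morita equivalences in the style of \cite{CM10}, and a way of passing
Schurian-infiniteness of blocks from $e$ to $e+1$ over any field.
Schurian-finiteness, studied for $r=1$ in \cite{ALS23}, was a motivation for
\cite{DP25}.

We work with Webster's weighted KLR algebras \cite{Web17,Web19}. Replacing one
strand by a close pair of strands is the subdivision of \cite{Mak18,MT24}; its
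relation with the abacus is from \cite{Qin26}, and for $r=1$ related functors
appear in \cite{CM10}. Pulling a strand through the diagonals of a fixed
partition is an idea of Bowman and Speyer \cite{BS18}, and computing in KLR
algebras through a semisimple deformation follows \cite{HM16,EM24}. The key step
here is Lemma~\ref{rigid}, in the spirit of the face functors of \cite{McT17}: on
an extremal face of the support of a standard module, the nodes created by the
new runners cannot move. When all the new runners end at one level, equalities of
our kind are also suggested by the ($p$-)Kazhdan-Lusztig descriptions in
\cite{Ugl00,EL17}, which we do not use.

Section~\ref{sec:basic} fixes the combinatorics. In Section~\ref{sec:klr} we
recall weighted KLR algebras and give seminormal forms for their standard
modules. Section~\ref{sec:add} describes the effect of a new multirunner on
tableaux and on these forms. The theorems are proved in Section~\ref{sec:main},
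which ends with the applications and the counterexamples.

\section{Basic definitions}\label{sec:basic}

Throughout, $\F$ is a field, $e\geq2$, $r\geq1$, and $I=\{0,\dots,e-1\}$ is
identified with $\Z/e\Z$. A \emph{multicharge} is any $\bm a\in\Z^r$, and $\bm s$
denotes its image in $I^r$.

\subsection{Multipartitions}\label{sec:multi}
A multipartition $\bla=(\la^{(1)},\dots,\la^{(r)})$ has Young diagram
$[\bla]=\{(b,c,j)\mid b\geq1,\ 1\leq c\leq\la^{(j)}_b\}$, and $l(\la^{(j)})$ is
the number of non-zero parts of $\la^{(j)}$. The \emph{content} of a node
$A=(b,c,j)$ is $a_j+c-b$. If the content is $me+i$ with $i\in I$, then the
\emph{residue} and the \emph{height} of $A$ are
\[
\res A=i,\qquad h(A)=rm-j.
\]
A \emph{diagonal} consists of all nodes with a given component and content.
Equivalently, it consists of all nodes with a given residue and height.

We call $\bm a$ \emph{dominant} if the differences $a_j-a_{j+1}$ are large
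compared with $e$ and with the multipartitions under discussion. In that case,
among nodes of one residue, those in earlier components are higher.

\subsection{The abacus}
The $j$th component of the abacus display of $\bla$ has beads at the positions
$\la^{(j)}_b-b+a_j$ for $b\geq1$, and spaces at all other integers. Position
$me+i$ lies on \emph{runner} $i$ at \emph{level} $m$. Adding a node of content
$p$ moves a bead from $p-1$ to $p$.

Fix a component. Let $n_p(\bla)$ be the number of nodes of content $p$ in it, and
let $\chi_p(\bla)$ be $1$ if position $p$ is a bead and $0$ otherwise. Then
\begin{equation}\label{chi}
\chi_p(\bla)=\chi_p(\bemp)+n_p(\bla)-n_{p+1}(\bla).
\end{equation}
The numbers $n_p$, for all components, determine a multipartition, and
$[\bnu]\subseteq[\bla]$ if and only if $n_p(\bnu)\leq n_p(\bla)$ always.

\subsection{The Ariki-Koike algebras}
Let $\cH$ be the cyclotomic KLR algebra over $\F$ for the cyclic quiver on $I$
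and the weight $\Lambda_{s_1}+\dots+\Lambda_{s_r}$. If $q\in\F$ is a primitive
$e$th root of unity, $\cH$ is the Ariki-Koike algebra with parameters $q$ and
$q^{s_1},\dots,q^{s_r}$ \cite{BK09a}.

Its simple modules are labelled by the regular multipartitions, for which we use
the conventions of \cite{DP25}. Take $\bm a$ dominant. Read the addable ($+$) and
removable ($-$) $i$-nodes in order of increasing height, and repeatedly cancel
adjacent pairs $-+$. The lowest surviving removable node is \emph{good}. A
multipartition is \emph{regular} if successive removals of good nodes reduce it
to $\bemp$. The regular multipartitions form a connected component of the crystal
of the Fock space, so removing a good node neither creates nor destroys
regularity.

\section{Weighted KLR algebras and seminormal forms}\label{sec:klr}

\subsection{Walls and diagrams}
Fix a finite set $\Omega$ of \emph{strands}, each with a residue in $I$. Let
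$\fS$ be the group of residue-preserving permutations of $\Omega$, and
$\cP(\Omega)$ the set of multipartitions having the same multiset of residues as
$\Omega$. Put $g_{e-1}=r$ and $g_i=0$ for $i\neq e-1$. Passing from a diagonal of
residue $i$ to the next one raises the height by $g_i$.

We consider the following affine functions on $\R^\Omega$.
\begin{itemize}
\item The \emph{arrow forms} are $x_\beta-x_\alpha-g_{\res\alpha}$ for
$\res\beta=\res\alpha+1$, and $x_\alpha-h(1,1,j)$ for $\res\alpha=s_j$.
\item The \emph{root forms} are $x_\alpha-x_\beta$ for $\alpha\neq\beta$ of the
same residue.
\end{itemize}
Their zero sets are the \emph{walls}, and a point on no wall is a \emph{loading}.
Paths between loadings are assumed to cross walls transversally and one at a
time. A path is \emph{minimal} if it crosses no wall twice.

Let $S=\Z[t]$. For a form $\ell$, let $\ell(y)\in S[y_\alpha\mid\alpha\in\Omega]$
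be obtained by replacing each $x_\alpha$ with $y_\alpha$ and multiplying the
constant term by $t$. We regard the weighted KLR algebra as an $S$-linear
category $\cW$ whose objects are the loadings. The space $\cW(x,x')$ is spanned
by \emph{diagrams}: paths from $x$ to $wx'$ with $w\in\fS$, decorated with dots
$y_\alpha$ and followed by the relabelling $w^{-1}$. Dots and $t$ have degree
$2$, crossing an arrow wall has degree $1$, and crossing a root wall has degree
$-2$.

The relations are those of \cite[Section~2]{Web19}, with the polynomial $\ell(y)$
attached to the arrow form $\ell$. They say how a dot passes a wall, what results
from crossing a wall and returning, and how the two ways round an intersection of
codimension two differ. To recover the pictures of \cite{Web17}, translate the
strands of residue $i$ by $ri/e$. Ghosts are then at distance $r/e$, and the
$j$th red strand is at $ra_j/e-j$. The arrow walls are the ghost and red
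crossings that are not invertible; the invertible crossings slide freely and we
suppress them. We need only the following properties; for the last two see
\cite[Proposition~2.7, Theorem~2.8]{Web19}.

\begin{enumerate}
\item[(W1)] All the paths in any one defining relation stay close to a point at
which the walls meet in codimension at most two.
\item[(W2)] The relations hold for the following operators on polynomials. Dots
act by multiplication. Crossing an arrow wall multiplies by $\ell(y)$ if $\ell$
passes from negative to positive, and by $1$ otherwise. Crossing a root wall,
with $x_\alpha-x_\beta$ passing from negative to positive, acts by
$f\mapsto(f-(\alpha\,\beta)f)/(y_\alpha-y_\beta)$.
\item[(W3)] For each $w\in\fS$ choose any minimal path from $x$ to $wx'$. These
diagrams, multiplied by monomials in the dots, span $\cW(x,x')$ over $S$.
\end{enumerate}

\subsection{Tableaux and standard modules}
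Let $\bla\in\cP(\Omega)$, let $T\colon[\bla]\to\Omega$ be a residue-preserving
bijection, and let $x\in\R^\Omega$. Put
\[
u(A)=x_{T(A)}-h(A)\qquad(A\in[\bla]).
\]
We call $T$ a \emph{$\bla$-tableau at $x$} if $u$ is positive and strictly
increasing along rows and down columns. It is a \emph{weak} tableau if the
corresponding weak inequalities hold. Let $K_T$ be the open convex set of points
at which $T$ is a tableau, so that $T$ is a weak tableau on $\overline{K_T}$. Let
$h_T\in\R^\Omega$ be the point at which $u=0$.

\begin{lem}\label{cone}
The set $K_T$ is a chamber of the arrangement formed by the walls through $h_T$,
and it is bounded by arrow walls. If $x\in\overline{K_T}$ lies on a root wall
through $h_T$, then the walls through $x$ meet in codimension at least three.
\end{lem}

\begin{proof}
The inequalities defining $K_T$ are given by arrow forms vanishing at $h_T$.
Conversely, a form vanishing at $h_T$ is either $u(A)$ or $u(A)-u(B)$, where $A$
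and $B$ lie on the same diagonal or on adjacent diagonals of one component. One
of two such nodes is weakly north-west of the other, so the form has constant
sign on $K_T$. Finally, if $u$ is weakly increasing and takes the same value at
two nodes of a diagonal, then it is constant on a $2\times2$ square. This gives
three independent forms vanishing at $x$.
\end{proof}

For each $\bla$ choose a bijection $T_\bla$ and a loading
$x_\bla\in K_{T_\bla}$ very close to $h_{T_\bla}$. Let $\preceq$ be the
transitive closure of the relation which holds between $\bnu$ and $\bla$ when
there is a $\bnu$-tableau at $x_\bla$. Such a tableau gives a residue-preserving
bijection $[\bnu]\to[\bla]$ that does not decrease heights. Comparing sums of
heights shows that $\preceq$ is a partial order, and that $T_\bla$ is the only
$\bla$-tableau at $x_\bla$.

Regard $\F$ as an $S$-algebra with $t=0$. A loading is \emph{unsteady} if its
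chamber contains points with an arbitrarily negative coordinate. Let $\cA$ be the
quotient of $\cW\otimes_S\F$ by all morphisms factoring through unsteady
loadings. This is a block of Webster's diagrammatic Cherednik algebra. It has
finitely many isomorphism classes of objects. A module $M$ has a component $M_x$
at each loading, and idempotent truncation is restriction to a full subcategory.

\begin{thm}[\cite{Web17}; see also \cite{Bow22,MT24}]\label{cell}
For each $\bnu$-tableau $T$ at a loading $x$, let $C_T\in\cA(x_\bnu,x)$ be given
by a minimal path from $x_\bnu$ to $T_\bnu T^{-1}x$. Let $*$ denote reversal of
diagrams. The elements $C_TC_{T'}^*$, where $T$ and $T'$ have the same shape,
form a homogeneous cellular basis of $\cA$.
\end{thm}

The cell module $\Delta(\bla)$ is the quotient of $\cA(x_\bla,-)$ by the
morphisms factoring through some $x_\bnu$ with $\bnu\prec\bla$. The dimension of
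$\Delta(\bla)_x$ is the number of $\bla$-tableaux at $x$. The head $L(\bla)$ of
$\Delta(\bla)$ is simple and non-zero at $x_\bla$, and these heads are all the
graded simple modules up to shift. We set
\[
d^{\bm a,\F}_{\bla\bmu}(v)=\sum_{m\in\Z}[\Delta(\bla):L(\bmu)\langle m\rangle]\,v^m,
\]
and we take this to be zero if $\bla$ and $\bmu$ have different multisets of
residues.

The following facts, from \cite{Web17,SW11,Bow22}, serve only to interpret these
numbers. In characteristic zero they are the coefficients of Uglov's canonical
basis \cite{Ugl00} for the multicharge $\bm a$. For dominant $\bm a$ they depend
only on $\bm s$, and are the numbers $d^{\bm s,\F}_{\bla\bmu}(v)$ of the
introduction; in characteristic zero they are then the coefficients studied in
\cite{Fay10,DP25}. Moreover, the block $\cH_\Omega$ of $\cH$ with the residues of
$\Omega$ is an idempotent truncation of $\cA$. For dominant $\bm a$, the module
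$L(\bmu)$ survives this truncation exactly when $\bmu$ is regular, and then
$d^{\bm s,\F}_{\bla\bmu}(v)$ is the graded decomposition number
$[S'(\bla):D'(\bmu)]_v$ of $\cH$.

\subsection{Seminormal forms}
Let $\K=\mathbb Q[t,t^{-1}]$. For a form $\ell$ put $\ell[T]=t\,\ell(h_T)$, which
is the value of $\ell(y)$ at $y=th_T$. Let $M(\bla)_x$ be the free $\K$-module
with a basis vector $\xi_T$ for each $\bla$-tableau $T$ at $x$. We put $\xi_T=0$
at any loading where $T$ is not a tableau. Consider the following operators.
\begin{enumerate}
\item[(M1)] The dot $y_\alpha$ multiplies $\xi_T$ by $t\,h(T^{-1}\alpha)$, and
$w\in\fS$ sends $\xi_T$ to $\xi_{wT}$.
\item[(M2)] Crossing an arrow wall sends $\xi_T$ to $\ell[T]\,\xi_T$ if $\ell$
passes from negative to positive, and to $\xi_T$ otherwise.
\item[(M3)] Crossing a root wall, with $\ell=x_\alpha-x_\beta$ passing from
negative to positive, sends $\xi_T$ to
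$(\xi_T+\xi_{(\alpha\,\beta)T})/\ell[T]$.
\end{enumerate}
By Lemma~\ref{cone}, in (M3) we have $\ell[T]\neq0$, and both $T$ and
$(\alpha\,\beta)T$ are tableaux after the crossing. Give $\xi_T\in M(\bla)_x$ the
degree $\operatorname{neg}(x)-\operatorname{neg}(x_\bla)$, where
$\operatorname{neg}(x)$ counts the arrow forms that are negative at $x$. Then
each operator has the degree of its diagram, and $\xi_\bla:=\xi_{T_\bla}$ at
$x_\bla$ has degree $0$.

\begin{prop}\label{seminormal}
These operators make $M(\bla)$ a graded $\cW$-module.
\end{prop}

\begin{proof}
Let $D$ be a dotted path occurring in a defining relation, close to a point $x_0$
as in (W1), and let $T$ be a tableau at its source. Then $x_0\in\overline{K_T}$.
Split each divided difference in (W2) into its two terms. This writes the action
of $D$ on polynomials as $\sum_wc_w\,w$ with rational functions $c_w$.

A term of this expansion chooses, at each root crossing, either to keep the
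current bijection $T'$ or to replace it with $(\alpha\,\beta)T'$. In the
coordinates $x\circ T'\in\R^{[\bla]}$, the second choice reflects the path in the
root wall. So each term describes a continuous path in $\R^{[\bla]}$ close to
$x_0\circ T$. By Lemma~\ref{cone}, none of its denominators vanishes when the dot
of each node $A$ is set equal to $t\,h(A)$.

The rules (M1)--(M3) evaluate precisely these terms, discarding those whose path
leaves the region of tableaux. If a discarded path ends in that region, it
crosses one of the bounding arrow walls in both directions. Its term then
contains a factor $\ell[T']=0$, so discarding it changes nothing. Hence, whenever
$wT$ is a tableau at the end of the path $D$, the coefficient of $\xi_{wT}$ in
$D\xi_T$ is $c_w(th_{wT})$. The relation holds on polynomials, so the functions
$c_w$ cancel, and it holds on $M(\bla)$.
\end{proof}

\begin{prop}\label{lattice}
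\begin{enumerate}
\item[(i)] The map
$\cW(x,x')\otimes_S\K\to\prod_{\bla}\Hom_\K(M(\bla)_x,M(\bla)_{x'})$ is
surjective.
\item[(ii)] Let $N(\bla)=\cW\xi_\bla\subseteq M(\bla)$. Then
$N(\bla)\otimes_S\F\cong\Delta(\bla)$ as graded modules.
\end{enumerate}
\end{prop}

\begin{proof}
For a tableau $T$ at $x$, the point $h_T$ determines the shape of $T$ and the
diagonal assigned to each strand. It therefore determines $T$, because $u$
increases along diagonals. So a polynomial in the dots projects onto $\K\xi_T$.
A path inside $K_T$ crosses no wall through $h_T$. Hence each of its crossings,
followed by this projection, multiplies $\xi_T$ by a unit. Together with
relabelling, this proves (i).

The module $M(\bla)$ vanishes at unsteady loadings, since $u>0$ on $K_T$, and at
$x_\bnu$ for $\bnu\prec\bla$. So $N(\bla)\otimes_S\F$ is a graded quotient of
$\Delta(\bla)$. By (W3) and (i), $N(\bla)_x$ is a finitely generated $S$-module
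whose rank is the number of $\bla$-tableaux at $x$. The dimension of
$N(\bla)_x\otimes_S\F$ is at least this rank, and (ii) follows.
\end{proof}

The next lemma produces minimal paths that act as zero.

\begin{lem}\label{detour}
Let $z,z'$ lie in the closures of the chambers of the loadings $x,x'$. Let $z''$
be a point of the segment $[z,z']$, or the coordinatewise minimum of $z$ and
$z'$. Then some minimal path from $x$ to $x'$ acts as zero on $M(\bla)$ for every
$\bla$ that has no weak tableau at $z''$.
\end{lem}

\begin{proof}
Consider the closed half-spaces that are bounded by a wall and contain both $x$
and $x'$. Each has the form $x_\alpha-x_\beta\geq c$ or $\pm x_\alpha\geq c$, so
it is convex and closed under coordinatewise minima. Their intersection therefore
contains $z''$. This intersection is a union of closures of chambers; choose one
of these closures containing $z''$, and a loading $x''$ in it. A minimal path
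from $x$ to $x''$ followed by one from $x''$ to $x'$ is minimal. Any tableau at
$x''$ is a weak tableau at $z''$.
\end{proof}

\section{Addition of a multirunner}\label{sec:add}

\subsection{The multipartition $\bla^+$}\label{sec:def+}
Fix $d\in I$. Define $\iota\colon\Z\to\Z$ by sending $me+i$, where $i\in I$, to
$m(e+1)+i$ if $i<d$ and to $m(e+1)+i+1$ if $i\geq d$. The positions $m(e+1)+d$
missed by $\iota$ are called \emph{sites}. The site at level $m$ in component $j$
has \emph{height} $rm-j$.

A \emph{multirunner} is a choice of a bead or a space at each site, with beads at
all sufficiently negative levels and spaces at all sufficiently positive levels.
Fix one. Apply $\iota$ to the abacus display of $\bla$ and fill in the sites as
chosen. The result is the display, on $e+1$ runners, of a multipartition
$\bla^+$, for a multicharge $\bm a^+$ that does not depend on $\bla$. Objects
defined using $e+1$ and $\bm a^+$ carry a superscript $+$.

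If $a_j+k^{(j)}=c_je+d$ for all $j$, then $\bla^{+\bm k}$ denotes the case in
which the beads of component $j$ are the sites at levels $m<c_j$. Here
$a_j^+=a_j+c_j$. Increasing $a_j$ by $e$ increases $a_j^+$ by $e+1$ and does not
change $\bla^{+\bm k}$. So we may arrange for both $\bm a$ and $\bm a^+$ to be
dominant.

Put $\brho=\bemp^+$.

\begin{lem}\label{domino}
We have $[\bnu]\subseteq[\bla]$ if and only if $[\bnu^+]\subseteq[\bla^+]$. There
is a height-preserving surjection $\pi\colon[\bla^+]\setminus[\brho]\to[\bla]$
such that $[\bnu^+]=[\brho]\cup\pi^{-1}[\bnu]$ whenever $[\bnu]\subseteq[\bla]$.
Its fibres are as follows.
\begin{enumerate}
\item[(i)] Over an $i$-node with $i\neq d$ there is one node, of residue $i$ if
$i<d$ and $i+1$ if $i>d$.
\item[(ii)] Over a $d$-node there is a domino, consisting of a $d$-node and a
$(d+1)$-node. The $d$-node is to the left of the $(d+1)$-node if the site of that
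height is a space, and below it if the site is a bead.
\end{enumerate}
\end{lem}

\begin{proof}
Adding a node of content $p$ to $\bnu$ moves a bead of $\bnu^+$ from $\iota(p-1)$
to $\iota(p)$. This is a single step unless $p\equiv d\pmod e$, in which case a
site lies between the two positions. If the site is a space, the bead moves
twice. If it is a bead, that bead moves on first and is then replaced. It follows
that $n_q(\bla^+)=n_q(\brho)+n_p(\bla)$ whenever $\iota(p-1)<q\leq\iota(p)$. Let
$\pi$ send the $m$th node outside $[\brho]$ on diagonal $q$ to the $m$th node on
diagonal $p$.
\end{proof}

\begin{exe}\label{ex:small}
Let $e=2$, $r=1$, $a=1$ and $k=-1$, so that $d=0$ and $\rho=(1)$. The $0$-nodes
of $(4)$ have contents $2$ and $4$. Both give horizontal dominoes, and
$(4)^+=(7)$. The $0$-nodes of $(1^4)$ have contents $0$ and $-2$. They give one
horizontal and one vertical domino, and $(1^4)^+=(2^2,1^3)$.
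\end{exe}

A site is \emph{used} by $\bla$ if $\bla^+$ has a node of residue $d$ or $d+1$ at
the height of that site.

\begin{defn}\label{compat}
A non-empty set $\Gamma\subseteq\cP(\Omega)$ is \emph{compatible} with the
multirunner if $\R$ can be cut, at finitely many points of $\Z+\frac12$, into
open intervals called \emph{zones} with the following properties.
\begin{enumerate}
\item[(Z1)] Among the sites used by members of $\Gamma$, those with height in a
given zone are all spaces or all beads.
\item[(Z2)] All members of $\Gamma$ have the same number of $d$-nodes with height
in a given zone.
\end{enumerate}
A zone has sign $1$ if its used sites are spaces and sign $-1$ if they are beads;
if it has none, either sign may be chosen. We write $\epsilon(z)$ for the sign of
the zone containing $z$.
\end{defn}

For the rest of this section we fix such a set $\Gamma$ and its zones.

\subsection{Addition of a multirunner to loadings and tableaux}
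Let
\[
\Omega^+=[\brho]\sqcup\Omega\sqcup\{\alpha'\mid\alpha\in\Omega,\ \res\alpha=d\}.
\]
The nodes of $\brho$ keep their residues. A strand of $\Omega$ of residue $i$
receives residue $i$ if $i\leq d$ and $i+1$ otherwise, and each $\alpha'$ has
residue $d+1$. Then $\bla^+\in\cP(\Omega^+)$ for $\bla\in\cP(\Omega)$. Define an
affine embedding $\varphi\colon\R^\Omega\to\R^{\Omega^+}$ by
\[
\varphi(x)_A=h(A)\quad(A\in[\brho]),\qquad
\varphi(x)_\alpha=x_\alpha,\qquad\varphi(x)_{\alpha'}=x_\alpha,
\]
and let $E$ be its image. We view $\fS$ as a subgroup of $\fS^+$, moving
$\alpha'$ along with $\alpha$. Let $\fS_\brho\leq\fS^+$ be the group of
permutations of $[\brho]$ that preserve each diagonal. Then $\fS\times\fS_\brho$
stabilises $E$.

Call $x\in\R^\Omega$ \emph{admissible} if no coordinate lies in $\frac12\Z$, no
two coordinates differ by an integer, and each zone contains as many $d$-strands
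as a member of $\Gamma$ has $d$-nodes there. For admissible $x$, the integer
coordinates of $\varphi(x)$ are exactly those indexed by $[\brho]$. The other
coordinates are distinct modulo $\Z$, apart from the pairs $\alpha,\alpha'$. It
follows that every wall through $\varphi(x)$ contains $E$, and that
\begin{equation}\label{stab}
w\in\fS^+,\ w\varphi(x)\in E\quad\Longrightarrow\quad w\in\fS\times\fS_\brho.
\end{equation}
Now put $x^+=\varphi(x)+\eta\delta$, where $\eta>0$ is very small and
\[
\delta_{(b,c,j)}=b+c\quad((b,c,j)\in[\brho]),\qquad
\delta_\alpha=0,\qquad\delta_{\alpha'}=\epsilon(x_\alpha).
\]
This is a loading, and its chamber does not depend on $\eta$.

Call $z\in\R^{\Omega^+}$ \emph{balanced} if, for $i=d$ and $i=d+1$, its
$i$-strands all lie in zones, and each zone contains as many of them as $\bla^+$
has $i$-nodes there, for $\bla\in\Gamma$. For balanced $z$ set
\[
\Phi(z)=\sum_{\res\beta=d+1}\epsilon(z_\beta)z_\beta
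-\sum_{\res\beta=d}\epsilon(z_\beta)z_\beta,
\]
the sums being over $\beta\in\Omega^+$. The points $\varphi(x)$ with $x$
admissible are balanced, as are the points $h_U$ with $U$ of shape $\bla^+$ and
$\bla\in\Gamma$. Since pairs and dominoes cancel, $\Phi$ takes one value $\Phi_0$
at all of these points.

We will often use the following consequence of $u\geq0$. If there is a weak
tableau at $z$, then for every residue $i$ and every $\zeta\in\R$,
\begin{equation}\label{count}
\#\{i\text{-strands to the left of }\zeta\}\leq\#\{i\text{-nodes of height less than }\zeta\}.
\end{equation}
If equality holds at every cut point and no $i$-strand lies on a cut point, then
each $i$-node is in the same zone as its strand.

\begin{lem}\label{rigid}
Let $\bla\in\Gamma$, let $z$ be balanced with $\Phi(z)=\Phi_0$, and let $U$ be a
weak $\bla^+$-tableau at $z$. Then, for each $\tau\geq0$, the set
$\{A\mid u(A)\leq\tau\}$ is $[\bnu^+]$ for some $[\bnu]\subseteq[\bla]$. In
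particular $u$ vanishes on $[\brho]$ and is constant on each domino, and
$z\in wE$ for some $w\in\fS^+$.
\end{lem}

\begin{proof}
The set in question is the diagram of a multipartition $\bsi_\tau$. Let $q$ be a
site, of height $m$. By \eqref{chi},
\[
\chi_q(\bsi_\tau)-\chi_q(\bla^+)
=\#\{A\mid\res A=d+1,\ h(A)=m,\ u(A)>\tau\}-\#\{A\mid\res A=d,\ h(A)=m,\ u(A)>\tau\}.
\]
This is zero if the site is not used by $\bla$. If it is used, the left-hand side
is $0$ or $\epsilon(m)$, by (Z1). Multiply by $\epsilon(m)$, integrate over
$\tau$, and sum over all sites. By the remark after \eqref{count}, nodes of
residue $d$ or $d+1$ lie in the same zones as their strands. So we obtain
\[
\sum_q\int_0^\infty|\chi_q(\bsi_\tau)-\chi_q(\bla^+)|\,d\tau=\Phi(z)-\Phi(h_U)=0.
\]
The integrands are right-continuous step functions, so they vanish for every
$\tau\geq0$. Thus $\bsi_\tau$ agrees with the chosen multirunner at every site,
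which means that $\bsi_\tau=\bnu^+$ for some $\bnu$. The remaining claims follow
from Lemma~\ref{domino}.
\end{proof}

Given a residue-preserving bijection $T\colon[\bla]\to\Omega$, let
$T^+\colon[\bla^+]\to\Omega^+$ be the residue-preserving bijection that is the
identity on $[\brho]$ and sends $\pi^{-1}(A)$ to $T(A)$, or to the pair
$T(A),T(A)'$. Note that $h_{T^+}=\varphi(h_T)$.

\begin{prop}\label{tableaux}
Let $\bla\in\Gamma$ and let $x$ be admissible. Then $T\mapsto T^+$ is a bijection
from the $\bla$-tableaux at $x$ to the $\bla^+$-tableaux at $x^+$.
\end{prop}

\begin{proof}
Let $T$ be a tableau at $x$. The values of its function $u$ are positive and
distinct. The corresponding function for $T^+$ at $\varphi(x)$ is $0$ on
$[\brho]$ and $u\circ\pi$ elsewhere. It is weakly increasing by
Lemma~\ref{domino}, and equalities occur only on $[\brho]$ and within dominoes.
The perturbation $\delta$ makes it positive and strictly increasing on $[\brho]$.
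It does the same on each domino, by Lemma~\ref{domino}(ii) and (Z1), because each
$d$-node is in the same zone as its strand. So $T^+$ is a tableau at $x^+$.

Conversely, a tableau $U$ at $x^+$ is a weak tableau at $\varphi(x)$. By
Lemma~\ref{rigid} and the admissibility of $x$, it maps each diagonal of $\brho$
to itself and each domino to a pair $\alpha,\alpha'$. As $\delta$ is strictly
increasing along diagonals, $U$ is the identity on $[\brho]$. So $U=T^+$ for some
$T$. By Lemma~\ref{rigid} again, $T$ is a weak tableau at $x$, and hence a
tableau, since $x$ lies on no wall.
\end{proof}

For $\bla\in\Gamma$ we may choose $x_\bla$ to be admissible, and then take
$T_{\bla^+}=T_\bla^+$ and $x_{\bla^+}=x_\bla^+$.

\subsection{Crossing walls}
A \emph{step} is a straight path $\psi$ between admissible loadings $x$ and $x'$
along which no $d$-strand changes zone, and which crosses at most one hyperplane
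of the form $x_\alpha=m$ with $m\in\frac12\Z$ or $x_\alpha-x_\beta=m$ with
$m\in\Z$. Let $\psi^+$ be a minimal path from $x^+$ to $(x')^+$. The walls
crossed by $\psi^+$ are those whose preimage under $\varphi$ is the hyperplane
crossed by $\psi$.

We first count the walls that arise from $\brho$. Let $\alpha\in\Omega$ have
residue $i$, and let $m\in\Z$. Let $R$ be the number of root walls in
$\R^{\Omega^+}$ whose preimage is $x_\alpha=m$. Let $P(i,m)+R$ and $P'(i,m)+R$ be
the numbers of arrow forms that pull back to $x_\alpha-m$ and to $m-x_\alpha$
respectively.

\begin{lem}\label{cancel}
The sum $P(i,m)+P'(i,m)$ is $1$ if $x_\alpha=m$ is a wall in $\R^\Omega$, and is
$0$ otherwise.
\end{lem}

\begin{proof}
The residue $i$ and the height $m$ specify a diagonal, say of content $p$ in
component $j$. The strand $\alpha$, together with $\alpha'$ if $i=d$, corresponds
to the diagonals $q$ with $\iota(p-1)<q\leq\iota(p)$. Each such $q$ contributes
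$n_q(\brho)$ root walls. It contributes $n_{q-1}(\brho)+n_{q+1}(\brho)$ arrow
forms, and one more if $q=a_j^+$. By \eqref{chi}, the number of these arrow forms
minus twice the number of these root walls is $\chi_{q-1}(\brho)-\chi_q(\brho)$.
Summing over $q$ gives
\[
P(i,m)+P'(i,m)=\chi_{\iota(p-1)}(\brho)-\chi_{\iota(p)}(\brho)
=\chi_{p-1}(\bemp)-\chi_p(\bemp).
\]
This is $1$ if $p=a_j$ and $0$ otherwise, as required.
\end{proof}

Let $T$ be a $\bla$-tableau at an admissible $x$, where $\bla\in\Gamma$. Let
$\inv(T,x)$ be the number of pairs of $d$-nodes $A,B$, lying together in a zone
of sign $-1$, such that $h(A)<h(B)$ and $x_{T(A)}>x_{T(B)}$. Define a unit of
$\K$ by
\[
\gamma(T,x)=(-1)^{\inv(T,x)}\prod_{A\in[\bla]}\ \prod_{\substack{m\in\Z\\h(A)<m<x_{T(A)}}}
\bigl(t(h(A)-m)\bigr)^{-P'(\res A,m)}.
\]
By Proposition~\ref{tableaux} there are isomorphisms of $\K$-modules
\[
\Theta\colon M(\bla)_x\longrightarrow M(\bla^+)_{x^+},\qquad
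\xi_T\longmapsto\gamma(T,x)\,\xi_{T^+}.
\]
They commute with relabelling by $\fS$ and send $\xi_\bla$ to $\xi_{\bla^+}$.
Under $\Theta$, the dots on $\alpha$ and $\alpha'$ both correspond to the dot on
$\alpha$. The dot on $A\in[\brho]$ acts as the scalar $t\,h(A)\in S$.

\begin{prop}\label{steps}
For every step $\psi$ we have $\deg\psi^+=\deg\psi$ and
$\psi^+\Theta=\pm\Theta\psi$ on $\bigoplus_{\bla\in\Gamma}M(\bla)_x$, with a sign
that depends only on the step.
\end{prop}

\begin{proof}
If $\psi$ crosses no hyperplane, or crosses $x_\alpha=m$ with $m\notin\Z$, or
crosses a hyperplane $x_\alpha-x_\beta=m$ that is not a wall, then neither path
crosses a wall and $\gamma$ does not change. There are three other cases. In each
we take a tableau $T$ at $x$.

\emph{Case 1: an arrow wall between two strands, or a root wall of residue other
than $d$.} Then $\psi^+$ crosses one wall, of the same kind, and its form pulls
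back to the given form. The factor $\gamma$ is the same for all the tableaux
involved. So $\psi^+\Theta=\Theta\psi$ by (M2), (M3) and
Proposition~\ref{tableaux}.

\emph{Case 2: a root wall between $d$-strands.} Suppose that
$\ell=x_\alpha-x_\beta$ becomes positive. Put $\kappa=\ell[T]\neq0$ and
$T'=(\alpha\,\beta)T$. The path $\psi^+$ crosses an arrow wall, then the two root
walls for $\alpha,\beta$ and $\alpha',\beta'$, then another arrow wall. So its
degree is $-2$. By Proposition~\ref{tableaux}, the only surviving terms in
$\psi^+\xi_{T^+}$ use neither transposition or both. On these two terms every
form that is crossed takes the value $\pm\kappa$, so neither term is discarded.
The root crossings contribute $\kappa^{-2}$.

If the zone has sign $1$, the order of the strands changes from
$\alpha,\alpha',\beta,\beta'$ to $\beta,\beta',\alpha,\alpha'$. At the first
crossing $x_{\alpha'}-x_\beta$ becomes positive, which contributes $\kappa$. At
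the last crossing $x_{\beta'}-x_\alpha$ becomes negative, which contributes $1$.
Hence
\[
\psi^+\xi_{T^+}=\kappa^{-1}(\xi_{T^+}+\xi_{(T')^+}).
\]
Since $\gamma(T,x)=\gamma(T,x')=\gamma(T',x')$, we get $\psi^+\Theta=\Theta\psi$.

If the zone has sign $-1$, the order changes from $\alpha',\alpha,\beta',\beta$
to $\beta',\beta,\alpha',\alpha$. The first crossing now contributes $1$. At the
last crossing $x_{\alpha'}-x_\beta$ becomes positive, which contributes $\kappa$
on $T^+$ and $-\kappa$ on $(T')^+$. Hence
\[
\psi^+\xi_{T^+}=\kappa^{-1}(\xi_{T^+}-\xi_{(T')^+}).
\]
Here $\gamma(T,x)=-\gamma(T,x')=\gamma(T',x')$, so $\psi^+\Theta=-\Theta\psi$.

\emph{Case 3: a hyperplane $x_\alpha=m$ with $m\in\Z$.} Write
$P=P(\res\alpha,m)$ and $P'=P'(\res\alpha,m)$. Then $\deg\psi^+=P+P'=\deg\psi$ by
Lemma~\ref{cancel}. The root walls crossed by $\psi^+$ correspond to
transpositions of $\alpha$ or $\alpha'$ with distinct elements of $[\brho]$. A
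non-empty product of these moves some element of $[\brho]$. So by
Proposition~\ref{tableaux}, $\psi^+\xi_{T^+}$ is a multiple of $\xi_{T^+}$.

If $T$ is not a tableau at $x'$, then $\psi\xi_T$ and $\psi^+\xi_{T^+}$ are both
zero. Otherwise the minimal path $\psi^+$ stays inside $K_{T^+}$. Put
$\kappa=t(h(T^{-1}\alpha)-m)$. Then $\kappa\neq0$, and each form that is crossed
takes the value $\pm\kappa$, with a sign independent of $T$. If $x_\alpha$
increases, then
\[
\psi\xi_T=\kappa^{P+P'}\xi_T,\qquad\psi^+\xi_{T^+}=\pm\kappa^P\xi_{T^+},\qquad
\gamma(T,x')=\kappa^{-P'}\gamma(T,x).
\]
If $x_\alpha$ decreases, then
\[
\psi\xi_T=\xi_T,\qquad\psi^+\xi_{T^+}=\pm\kappa^{P'}\xi_{T^+},\qquad
\gamma(T,x')=\kappa^{P'}\gamma(T,x).
\]
In both cases $\psi^+\Theta=\pm\Theta\psi$.
\end{proof}

\section{Runner removal theorems}\label{sec:main}

\subsection{Proofs of the main results}
We keep the compatible set $\Gamma$. For admissible $x$ and $x'$, let
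\[
\cB(x,x')\subseteq\prod_{\bla\in\Gamma}\Hom_\K(M(\bla)_x,M(\bla)_{x'})
\]
be the $S$-span of the operators given by products of steps, dots and
relabellings. This defines a graded category $\cB$ whose objects are the
admissible loadings.

\begin{prop}\label{images}
The image of $\cW(x,x')$ is $\cB(x,x')$. After identification by $\Theta$, the
image of $\cW^+(x^+,(x')^+)$ in
$\prod_{\bla\in\Gamma}\Hom_\K(M(\bla^+)_{x^+},M(\bla^+)_{(x')^+})$ is also
$\cB(x,x')$.
\end{prop}

\begin{proof}
Both images contain $\cB(x,x')$, the second by Proposition~\ref{steps}. On both
sides the dots act as elements of $\cB$. By (W3), it is enough to find for each
permutation $w$ one minimal path whose action lies in $\cB$.

Let $w\in\fS$. Suppose that some $d$-strand lies in different zones at $x$ and at
$wx'$. Then, for some cut point $\zeta$, the sets of $d$-strands to the left of
$\zeta$ at these two loadings are different but have the same size. The
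coordinatewise minimum of $x$ and $wx'$ therefore violates \eqref{count} for all
$\bla\in\Gamma$. By Lemma~\ref{detour}, some minimal path acts as zero. If
instead no $d$-strand changes zone, a slight perturbation of the straight path
from $x$ to $wx'$ is a minimal path made of steps. This proves the first claim.

Now let $w\in\fS^+$, and put $z=\varphi(x)$ and $z'=w\varphi(x')$. If a strand of
residue $d$ or $d+1$ lies in different zones at $z$ and $z'$, the same argument
gives a minimal path acting as zero. So assume that none does. Then every point
of the segment $[z,z']$ is balanced. The function $\Phi$ is affine on this
segment and equals $\Phi_0$ at both ends, so it equals $\Phi_0$ throughout.

If at some point of the segment there is no weak $\bla^+$-tableau for any
$\bla\in\Gamma$, then Lemma~\ref{detour} applies once more. Otherwise, by
Lemma~\ref{rigid}, the segment is covered by the finitely many affine subspaces
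$w'E$ with $w'\in\fS^+$, and so it lies in one of them. That subspace contains
$\varphi(x)$, so it is $E$ by \eqref{stab}. Hence $w\varphi(x')\in E$. By
\eqref{stab} again, $w=w_2w_1$ with $w_1\in\fS$ and $w_2\in\fS_\brho$.

Put $x''=w_1x'$. No $d$-strand changes zone between $x$ and $x''$, so these
loadings are joined by a sequence of steps that crosses no hyperplane twice. The
corresponding paths $\psi^+$ form a minimal path from $x^+$ to $(x'')^+$, and it
crosses no wall containing $E$. If $w_2=1$, we are done by
Proposition~\ref{steps}.

If $w_2\neq1$, continue by a minimal path from $(x'')^+$ to $w_2(x'')^+$ that
stays close to $\varphi(x'')$. This crosses only walls containing $E$, so the
whole path is minimal. At some point it crosses a root wall between two nodes of
one diagonal of $\brho$. Suppose that there is a $\bla^+$-tableau $U$ just before
this crossing, with $\bla\in\Gamma$. Then $U$ is a weak tableau at
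$\varphi(x'')$, so by Lemma~\ref{rigid} it maps each diagonal of $\brho$ to
itself. The root wall therefore passes through $h_U$ and contains a facet of
$K_U$, contrary to Lemma~\ref{cone}. Hence the path acts as zero.
\end{proof}

Write $\cB_\F=\cB\otimes_S\F$. By Proposition~\ref{images}, it is a quotient both
of the full subcategory of $\cA$ on the admissible loadings $x$ and of the full
subcategory of $\cA^+$ on the loadings $x^+$. We denote restriction to these
subcategories by a vertical bar.

\begin{thm}\label{modules}
Let $\Gamma$ be compatible with the multirunner. For every $\bla\in\Gamma$ there
are isomorphisms of graded $\cB_\F$-modules
\[
\Delta(\bla)|\cong\Delta(\bla^+)|,\qquad L(\bla)|\cong L(\bla^+)|\neq0.
\]
Consequently
$d^{\bm a,\F}_{\bla\bmu}(v)=d^{\bm a^+,\F}_{\bla^+\bmu^+}(v)$ for all
$\bla,\bmu\in\Gamma$.
\end{thm}

\begin{proof}
By Proposition~\ref{images}, $N(\bla)_x=\cB(x_\bla,x)\xi_\bla$, and $\Theta$ maps
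this onto $N(\bla^+)_{x^+}$. It preserves degrees, because
$\Theta\xi_\bla=\xi_{\bla^+}$ and $\deg\psi^+=\deg\psi$ for every step.
Tensoring with $\F$ and using Proposition~\ref{lattice}(ii) gives the first
isomorphism.

This module is generated by its one-dimensional component at $x_\bla$, so it has
a unique simple quotient. Restriction to a full subcategory is exact, it sends
each simple module to a simple module or to zero, and it distinguishes the simple
modules that it does not kill. The modules $L(\bla)|$ and $L(\bla^+)|$ are
non-zero at $x_\bla$, so each is that simple quotient. Both decomposition numbers
in the statement are therefore equal to the graded multiplicity of $L(\bmu)|$ in
the $\cB_\F$-module $\Delta(\bla)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $\bla$ and $\bmu$ have different multisets of residues, then so do $\bla^+$
and $\bmu^+$, by Lemma~\ref{domino}, and both sides are zero. Otherwise, cut $\R$
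between consecutive runs. This shows that $\{\bla,\bmu\}$ is compatible, and
Theorem~\ref{modules} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\bm a$ so that $\bm a$ and $\bm a^+$ are dominant. As above, we may
assume that $\bla$ and $\bmu$ have the same residues. It suffices to show that
there is at most one run.

The first space in component $j$ of $\bla$ is at $a_j-l(\la^{(j)})$. By
\eqref{bound}, this is at least $(c_j-1)e+d$. So in $\bla^{+\bm k}$ all positions
up to and including the last inserted bead $q=(c_j-1)(e+1)+d$ are beads. Every
node in this component then has content at least $q+2$, and no inserted bead is
used. The same holds for $\bmu$.

If instead $\la_1^{(j)}\leq k^{(j)}$, then in $\bla^{+\bm k}$ all positions from
the first inserted space $c_j(e+1)+d$ onwards are spaces. Every node has smaller
content than this, so no inserted space is used. Again the same holds for $\bmu$.
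\end{proof}

The proof shows that Theorem~\ref{main} holds for every multicharge, dominant or
not.

\subsection{Morita equivalences and Schurian-infiniteness}
Call $\Gamma\subseteq\cP(\Omega)$ \emph{upward closed} if $\bla\in\Gamma$ and
$\bla\preceq\bnu$ imply $\bnu\in\Gamma$. In this case let $\cA_\Gamma$ be the
quotient of $\cA$ by the morphisms factoring through some $x_\bnu$ with
$\bnu\notin\Gamma$. Its simple modules are the $L(\bla)$ with $\bla\in\Gamma$.
Put $\Gamma^+=\{\bla^+\mid\bla\in\Gamma\}$.

\begin{thm}\label{morita}
Let $\Gamma$ be compatible and upward closed. Then $\cA_\Gamma$ is graded Morita
equivalent to a quotient of an idempotent truncation of $\cA^+$. If $\Gamma^+$ is
also upward closed, then $\cA_\Gamma$ is graded Morita equivalent to
$\cA^+_{\Gamma^+}$. In both cases $L(\bla)$ corresponds to $L(\bla^+)$.
\end{thm}

\begin{proof}
If $\bla\in\Gamma$ and $\bnu\notin\Gamma$, then $M(\bla)$ vanishes at $x_\bnu$.
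So $\cA_\Gamma(x,x')$ surjects onto $\cB_\F(x,x')$ for admissible $x$ and $x'$.
By Theorem~\ref{cell}, the dimension of the first space is at most the number of
pairs of tableaux, at $x$ and at $x'$, with a common shape in $\Gamma$. By
Proposition~\ref{lattice}(i), this number is the rank of the finitely generated
$S$-module $\cB(x,x')$. So the surjection is an isomorphism. No simple
$\cA_\Gamma$-module vanishes on all admissible loadings, and hence $\cA_\Gamma$
is graded Morita equivalent to $\cB_\F$. If $\Gamma^+$ is upward closed, the same
argument applies to $\cA^+_{\Gamma^+}$.
\end{proof}

\begin{exe}
Suppose that $c_1=\dots=c_r=c$ and that every $k^{(j)}\leq0$. Let $\Gamma$
consist of those $\bla\in\cP(\Omega)$ with $l(\la^{(j)})\leq-k^{(j)}$ for all
$j$, that is, with no node of content at most $ce+d$. For each residue this is a
lower bound on heights, so $\Gamma$ is upward closed. Likewise the members of
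$\cP(\Omega^+)$ with no node of content at most $c(e+1)+d$ form an upward closed
set. These have beads at all sites of level less than $c$. By \eqref{chi}, their
residues leave no room for beads at other sites. So this set is $\Gamma^+$, and
$\cA_\Gamma$ and $\cA^+_{\Gamma^+}$ are graded Morita equivalent over every
field.
\end{exe}

For the right-hand side in Theorem~\ref{main} to be a decomposition number of an
Ariki-Koike algebra, we need $\bmu^{+\bm k}$ to be regular. We can guarantee this
when the $k^{(j)}$ are in the opposite order to that of \eqref{old}.

\begin{prop}\label{regular}
Suppose that $k^{(1)}\leq\dots\leq k^{(r)}$. If $\bmu$ is regular and
$l(\mu^{(j)})\leq e-k^{(j)}$ for all $j$, then $\bmu^{+\bm k}$ is regular.
\end{prop}

\begin{proof}
Let $\bnu$ be any multipartition satisfying the bound. Every inserted bead of
$\bnu^{+\bm k}$ is preceded by a bead, so $\bnu^{+\bm k}$ has no removable
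$d$-node. Adding all its addable $d$-nodes exchanges the inserted runner with its
left neighbour, as in \cite[Section~4]{DP25}. Up to a common shift of the
residues, this decreases every $k^{(j)}$ by one. Such a change therefore does not
affect the regularity of $\bnu^{+\bm k}$.

Let $\bnu$ be obtained from $\bmu$ by removing a good $i$-node. Making the above
change if necessary, we may assume that $i\neq d$. Then runners $i-1$ and $i$
remain adjacent after the insertion, so $\bnu^{+\bm k}$ is obtained from
$\bmu^{+\bm k}$ by removing a good node. By induction we may assume that
$\bmu=\bemp$.

We have $\varnothing^{+k}=\varnothing$ for $0\leq k\leq e$. So it remains to show
that
$(\varnothing^{+k^{(1)}},\dots,\varnothing^{+k^{(m)}},\varnothing,\dots,\varnothing)$
is regular when $k^{(1)}\leq\dots\leq k^{(m)}<0$. We prove this for arbitrary
charges of the last $r-m$ components, by induction on $-k^{(1)}$. The first $m$
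components have no addable $(d+1)$-nodes, while the others are lower and have no
removable nodes. So the removable $(d+1)$-nodes can all be removed in turn as
good nodes. This increases each of $k^{(1)},\dots,k^{(m)}$ by one, and the claim
follows.
\end{proof}

Recall that an algebra is \emph{Schurian-infinite} if it has infinitely many
isomorphism classes of finite-dimensional modules with endomorphism ring $\F$.

\begin{cor}
Suppose that $k^{(1)}\leq\dots\leq k^{(r)}$ and that every $\bla\in\cP(\Omega)$
satisfies $l(\la^{(j)})\leq e-k^{(j)}$ for all $j$. Then $\cH_\Omega$ is Morita
equivalent to a quotient of an idempotent truncation of $\cH^+_{\Omega^+}$. In
particular, if $\cH_\Omega$ is Schurian-infinite, then so is
$\cH^+_{\Omega^+}$.
\end{cor}

\begin{proof}
Take $\bm a$ and $\bm a^+$ dominant, and apply Theorem~\ref{morita} to
$\Gamma=\cP(\Omega)$, which is compatible with a single zone. Then truncate by
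primitive idempotents for $L(\bmu)$ and $L(\bmu^{+\bm k})$, with $\bmu$ running
over the regular members of $\Gamma$. On one side this gives the basic algebra of
$\cH_\Omega$. On the other, by Proposition~\ref{regular}, it gives an idempotent
truncation of the basic algebra of $\cH^+_{\Omega^+}$. Finally, modules over a
quotient or an idempotent truncation lift to the whole algebra, by inflation or
by intermediate extension, and both functors are fully faithful.
\end{proof}

\subsection{Sharpness of the hypotheses}
In these examples $\F$ has characteristic zero. We write $G(\bmu)$ for a
canonical basis vector and $f_i$ for the Chevalley generators, with the
conventions of \cite{Fay10,DP25}.

\begin{exe}\label{ex:sharp}
Let $e\geq2$, $r=1$ and $k=1$. Take $\mu=(2,1^{e-2})$ and $\la=(1^e)$, so that
$l(\mu)=e-k$ and $l(\la)=e-k+1$. Then $\mu^{+k}=(3,1^{e-2})$ and
$\la^{+k}=(1^{e+1})$. The first pair are adjacent hooks in a block of weight one,
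so $d_{\la\mu}(v)=v$. The second pair are hooks two places apart in such a block,
so $d_{\la^{+k}\mu^{+k}}(v)=0$. Hence the bound in \eqref{bound} cannot be raised
by one.
\end{exe}

\begin{exe}\label{ex:DP}
Let $e=2$, $r=1$, $k=-1$, $\mu=(4)$ and $\la=(1^4)$. Then $\mu$ is $2$-regular
and \eqref{old} holds. We have
\[
G((4))=(4)+v(3,1)+v(2,1^2)+v^2(1^4),
\]
so $d_{\la\mu}(v)=v^2$. By Example~\ref{ex:small}, $\mu^{+k}=(7)$ and
$\la^{+k}=(2^2,1^3)$. Modulo $3$, no standard tableau of shape $(2^2,1^3)$ has
the residue sequence of $(7)$. Indeed, the first five entries must fill
$(2^2,1)$, and the node $(4,1)$ then has the wrong residue. So
$d_{\la^{+k}\mu^{+k}}(v)=0$.
\end{exe}

For $r=1$, Fayers' invariant $\mathfrak L$ in \cite{Fay09} counts the pairs
consisting of an inserted space and a later bead. Up to an additive constant, it
is the number of $d$-nodes of $\la$ whose site is a space. Our last example shows
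that for $r>1$ it is not enough for this number to agree in each component.

\begin{exe}\label{ex:level2}
Let $e=3$, $\bm s=(0,0)$ and $\bm k=(3,0)$, so that $d=0$. Take
\[
\bmu=((1),(3,2,1)),\qquad\bla=(\varnothing,(4,1^3)).
\]
Each has no $0$-node at a space in the first component and two in the second, and
each has one $0$-node at a bead. We have
\[
G((3,2,1))=(3,2,1)+v(3,1^3)+v(2^3)+v^2(2,1^4).
\]
In $f_0\,G((\varnothing,(3,2,1)))$ the coefficient of $\bmu$ is $1$, and all the
other coefficients lie in $v\Z[v]$. So this vector is $G(\bmu)$, and we read off
$d_{\bla\bmu}(v)=v^2$. On the other hand,
\[
\bmu^{+\bm k}=((1^2),(4,3,1)),\qquad\bla^{+\bm k}=(\varnothing,(6,1^4)).
\]
The last two nodes in the first row of $(6,1^4)$ have residues $0,1$ modulo $4$,
and they are higher than every node of $(4,3,1)$. A $\bla^{+\bm k}$-tableau at
$x_{\bmu^{+\bm k}}$ would have to send them to the two strands of the first
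component. Those strands occur in the order $1,0$, so there is no such tableau,
and $d_{\bla^{+\bm k}\bmu^{+\bm k}}(v)=0$.
\end{exe}

\begin{thebibliography}{McT17}

\bibitem[AK94]{AK94} S.~Ariki and K.~Koike, A Hecke algebra of
$(\Z/r\Z)\wr\fS_n$ and construction of its irreducible representations,
\emph{Adv. Math.} 106 (1994).

\bibitem[ALS23]{ALS23} S.~Ariki, S.~Lyle and L.~Speyer, Schurian-finiteness of
blocks of type $A$ Hecke algebras, \emph{J. Lond. Math. Soc.} 108 (2023).

\bibitem[Ari96]{Ari96} S.~Ariki, On the decomposition numbers of the Hecke
algebra of $G(m,1,n)$, \emph{J. Math. Kyoto Univ.} 36 (1996).

\bibitem[BK09a]{BK09a} J.~Brundan and A.~Kleshchev, Blocks of cyclotomic Hecke
algebras and Khovanov-Lauda algebras, \emph{Invent. Math.} 178 (2009).

\bibitem[BK09b]{BK09b} J.~Brundan and A.~Kleshchev, Graded decomposition numbers
for cyclotomic Hecke algebras, \emph{Adv. Math.} 222 (2009).

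\bibitem[Bow22]{Bow22} C.~Bowman, The many integral graded cellular bases of
Hecke algebras of complex reflection groups, \emph{Amer. J. Math.} 144 (2022).

\bibitem[BS18]{BS18} C.~Bowman and L.~Speyer, Kleshchev's decomposition numbers
for diagrammatic Cherednik algebras, \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem[CM10]{CM10} J.~Chuang and H.~Miyachi, Runner removal Morita
equivalences, in \emph{Representation theory of algebraic groups and quantum
groups}, Progr. Math. 284, Birkh\"auser, 2010.

\bibitem[Del24]{Del24} A.~Dell'Arciprete, Full runner removal theorem for
Ariki-Koike algebras, arXiv:2310.08156.

\bibitem[DP25]{DP25} A.~Dell'Arciprete and L.~Putignano, Empty runner removal
theorem for Ariki-Koike algebras, arXiv:2506.08811, June 2025.

\bibitem[EL17]{EL17} B.~Elias and I.~Losev, Modular representation theory in type
$A$ via Soergel bimodules, arXiv:1701.00560.

\bibitem[EM24]{EM24} A.~Evseev and A.~Mathas, Content systems and deformations of
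cyclotomic KLR algebras of type $A$ and $C$, \emph{Ann. Represent. Theory} 1
(2024).

\bibitem[Fay07]{Fay07} M.~Fayers, Another runner removal theorem for
$v$-decomposition numbers of Iwahori-Hecke algebras and $q$-Schur algebras,
\emph{J. Algebra} 310 (2007).

\bibitem[Fay09]{Fay09} M.~Fayers, General runner removal and the Mullineux map,
\emph{J. Algebra} 322 (2009).

\bibitem[Fay10]{Fay10} M.~Fayers, An LLT-type algorithm for computing
higher-level canonical bases, \emph{J. Pure Appl. Algebra} 214 (2010).

\bibitem[HM16]{HM16} J.~Hu and A.~Mathas, Seminormal forms and cyclotomic quiver
Hecke algebras of type $A$, \emph{Math. Ann.} 364 (2016).

\bibitem[JM02]{JM02} G.~James and A.~Mathas, Equating decomposition numbers for
different primes, \emph{J. Algebra} 258 (2002).

\bibitem[Mak18]{Mak18} R.~Maksimau, Categorical representations and KLR algebras,
\emph{Algebra Number Theory} 12 (2018).

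\bibitem[McT17]{McT17} P.~McNamara and P.~Tingley, Face functors for KLR
algebras, \emph{Represent. Theory} 21 (2017).

\bibitem[MT24]{MT24} A.~Mathas and D.~Tubbenhauer, Subdivision and cellularity
for weighted KLRW algebras, \emph{Math. Ann.} 389 (2024).

\bibitem[Qin26]{Qin26} T.~Qin, Subdivision and runner removal theorems,
arXiv:2602.22494.

\bibitem[SW11]{SW11} C.~Stroppel and B.~Webster, Quiver Schur algebras and
$q$-Fock space, arXiv:1110.1115.

\bibitem[Ugl00]{Ugl00} D.~Uglov, Canonical bases of higher-level $q$-deformed
Fock spaces and Kazhdan-Lusztig polynomials, in \emph{Physical combinatorics},
Progr. Math. 191, Birkh\"auser, 2000.

\bibitem[Web17]{Web17} B.~Webster, Rouquier's conjecture and diagrammatic
algebra, \emph{Forum Math. Sigma} 5 (2017); arXiv:1306.0074.

\bibitem[Web19]{Web19} B.~Webster, Weighted Khovanov-Lauda-Rouquier algebras,
\emph{Doc. Math.} 24 (2019); arXiv:1209.2463.

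\end{thebibliography}

\end{document}
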